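# Optical polaron dynamics with an error bound for all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polaron master equations describe emitters with strong permanent dipoles, but they rest on Born and Markov approximations whose accumulated error is unknown. We build the optical polaron on the eigenstates of the driven emitter, so that the only expansion parameter is the transition dipole $\mu$ between those states. We prove that the resulting Lindblad equation reproduces the exact polaron-frame state with error $O(\mu^2)$ at all times, and that this order is optimal. The result holds for permanent dipoles of any fixed strength and orientation, at zero or positive temperature. For populations it extends to Ohmic fields, where the polaron transformation does not exist. This justifies golden-rule kinetics in the biased Ohmic spin-boson model at arbitrary coupling. We also obtain closed-form multiphoton rates and the lab-frame coherence, including its steady-state value. Finally, we identify a drive at which relaxation stops exactly, where the earlier secular equation has an error of order one.

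## I. Introduction

Polar molecules, asymmetric quantum dots and biased superconducting circuits couple to light through permanent dipoles as well as transition dipoles. Burgess, Florescu and Rouse [1] absorbed the permanent dipoles into optical polarons and derived a polaron frame master equation (PFME). It is perturbative in both the transition dipole and the drive, and its accuracy was tested numerically at selected parameters. Polaron master equations have since been refined to recover lab-frame coherences [2] and equilibrium corrections [3], again with numerical benchmarks in place of error bounds.

Error bounds are well developed at weak coupling. Merkli proved a time-uniform, second-order bound for the Davies equation with analytic thermal baths, and a weaker bound for algebraically decaying correlations [4]. Pei and Chen recently obtained second-order accuracy without the secular approximation [5]. Higher-order Markovian equations [6] and relaxation at zero temperature [7] are also under control. These results need the whole interaction to be weak.

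At strong coupling, the closest results are those of Könenberg, Merkli and co-workers [8–10]. For the spin-boson model with small tunnelling, they proved ergodicity and a resonance expansion whose amplitudes are identified up to first-order corrections, with a remainder $O(1/t)$. They assume positive temperature and a field coupled only to populations. They also need the polaron transformation to exist, which excludes Ohmic fields.

In this paper we prove an optimal second-order bound, uniform in time, that allows strong coupling, zero temperature and non-collinear dipoles. Its population part also covers Ohmic fields at positive temperature. Treating the diagonal coupling exactly in the energy eigenbasis is the idea of modified Redfield theory [11,12], and our rates are the rates of that theory. Our contribution is the proof of accuracy and its consequences. The proof works with normal-ordered field moments, as in the hierarchical equations of motion [13], and with correctors in the sense of the perturbed test function method [14].

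Section II sets up the model, and Sec. III gives the master equation and its rates. Section IV states the error bound, Sec. V treats the lab-frame coherence, and Sec. VI concludes. The proofs are in the appendices.

## II. The model and the eigenstate polaron frame

We start from the displaced frame Hamiltonian of Ref. [1],

$$H=H_S+\mathbf d\cdot\boldsymbol\Pi+H_E,\qquad H_S=\frac\epsilon2\sigma_z+V\sigma_++V^*\sigma_-,\qquad \mathbf d=\mathbf d_\Delta\sigma_z+\mathbf d_\mu\sigma_++\mathbf d_\mu^*\sigma_- .\tag{1}$$

Here $\epsilon>0$, $\mathbf d_\Delta\in\mathbb R^3$, $\mathbf d_\mu\in\mathbb C^3$, and $H_E$ is the free field Hamiltonian. The displacement that removes the mean dipole acts only on the field, so we call Eq. (1) the lab frame. We set $\hbar$ and the cut-off frequency to one and absorb the angular factor $\sqrt{8\pi/3}$ into the dipoles.

In the thermal state $\rho_E$ at inverse temperature $\beta\le\infty$, we have $\langle\Pi_i(s)\Pi_j(0)\rangle=\delta_{ij}c(s)$, with

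$$c(s)=\int_{-\infty}^\infty d\omega\,J_\beta(\omega)e^{-i\omega s},\qquad J_\beta(\omega)=\frac{\operatorname{sgn}(\omega)J(|\omega|)}{1-e^{-\beta\omega}} .\tag{2}$$

We assume that the spectral density $J(\nu)$ is positive for $\nu>0$ and that

$$|c(s)|\le c_0(1+|s|)^{-(q+2)}\quad\text{for some }q>1 .\tag{3}$$

We will use

$$c_1(s)=\int_s^\infty c(u)\,du,\qquad c_1(0)=\zeta-i\lambda,\tag{4}$$

where $\zeta=\pi J_\beta(0)$ and $\lambda=\int_0^\infty d\nu\,J(\nu)/\nu$. There are two cases.

- **Super-Ohmic, $\zeta=0$.** This includes the free-space density $J(\nu)=S\nu^3e^{-\nu}$ of Ref. [1] at every temperature. The fourth derivative of its $J_\beta$ is a finite measure, so Eq. (3) holds with $q=2$.
- **Ohmic, $\zeta>0$.** An example is $J(\nu)\propto\nu e^{-\nu^2}$ at positive temperature, for which $J_\beta$ is a Schwartz function.

Unlike Ref. [1], we diagonalise $H_S$ before dressing the emitter. Its eigenstates $|\pm\rangle$ have splitting $\eta=\sqrt{\epsilon^2+4|V|^2}$, and we write $\tau_z,\tau_\pm$ for their Pauli operators. Then

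$$H=\frac\eta2\tau_z+H_E+\tau_z\,\mathbf m\cdot\boldsymbol\Pi+(\tau_+\boldsymbol\mu+\tau_-\boldsymbol\mu^*)\cdot\boldsymbol\Pi .\tag{5}$$

With $\tan\theta=2|V|/\epsilon$ and $\mathbf d'=\mathbf d_\mu e^{-i\arg V}$, the new dipoles are

$$\mathbf m=\mathbf d_\Delta\cos\theta+\operatorname{Re}\mathbf d'\sin\theta,\qquad \boldsymbol\mu=\operatorname{Re}\mathbf d'\cos\theta-\mathbf d_\Delta\sin\theta+i\operatorname{Im}\mathbf d' .\tag{6}$$

We write $m=|\mathbf m|$ and $\mu=|\boldsymbol\mu|$. Dot products involve no conjugation.

The only small parameter will be $\mu\le|\mathbf d_\mu|+2|V||\mathbf d_\Delta|/\eta$. It is small in the regime of the PFME, and for weak dipoles at any drive. It is also small when a strong transition dipole and a strong drive nearly cancel in Eq. (6).

For $\zeta=0$, $J_\beta$ is twice differentiable, non-negative and zero at the origin, so $J_\beta(\omega)=O(\omega^2)$. The polaron transformation

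$$U=e^{-i\tau_z\mathbf m\cdot\boldsymbol\Phi},\qquad \boldsymbol\Phi=\lim_{\delta\downarrow0}\int_0^\infty ds\,e^{-\delta s}\,\boldsymbol\Pi(s),\tag{7}$$

then exists and removes the third term of Eq. (5). We denote the exact reduced state in this frame by $\rho(t)$. The populations $p_\pm(t)$ of $|\pm\rangle$ do not depend on the frame, and are also defined when $\zeta>0$.

In both cases the dressing is described by

$$Q(s)=4m^2\int_0^s[\zeta-c_1(u)]\,du,\qquad e^{-Q(s)}=\int d\omega\,P(\omega)e^{-i\omega s}.\tag{8}$$

Here $Q(-s)=Q(s)^*$, and $P$ is the usual probability distribution for the energy given to the field [15]. For $\zeta=0$ we have $Q(s)=\phi(0)-\phi(s)$, where

$$\phi(s)=4m^2\int d\omega\,\frac{J_\beta(\omega)}{\omega^2}e^{-i\omega s},\qquad \kappa=e^{-\phi(0)/2}.\tag{9}$$

## III. Master equation and rates

The equation whose accuracy we establish is

$$\dot\varrho=L\varrho=-\frac{i\bar\eta}2[\tau_z,\varrho]+\gamma_\downarrow\mathsf D[\tau_-]\varrho+\gamma_\uparrow\mathsf D[\tau_+]\varrho,\tag{10}$$

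where $\mathsf D[X]\varrho=X\varrho X^\dagger-\frac12\{X^\dagger X,\varrho\}$. For Ohmic fields only its population part is used. Appendix D shows that

$$\gamma_{\downarrow,\uparrow}=2\operatorname{Re}\Gamma(\pm\eta),\qquad \bar\eta=\eta+\operatorname{Im}[\Gamma(\eta)-\Gamma(-\eta)],\qquad \Gamma(\omega)=\int_0^\infty ds\,e^{i\omega s}K(s),\tag{11}$$

with

$$K(s)=e^{-Q(s)}\left\{\mu^2c(s)-4|\boldsymbol\mu\cdot\mathbf m|^2[\zeta-c_1(s)]^2\right\}.\tag{12}$$

We write $\gamma=\gamma_\downarrow+\gamma_\uparrow$.

### A. Two positive channels

Let $\mu_\parallel=|\boldsymbol\mu\cdot\mathbf m|/m$ and $\mu_\perp^2=\mu^2-\mu_\parallel^2$. Since $Q'=4m^2(\zeta-c_1)$ and $Q''=4m^2c$,

$$K=\mu_\perp^2\,c\,e^{-Q}-\frac{\mu_\parallel^2}{4m^2}\left(e^{-Q}\right)''.$$

A Fourier transform gives

$$\gamma_\downarrow=2\pi\left[\mu_\parallel^2\,\frac{\eta^2P(\eta)}{4m^2}+\mu_\perp^2\,(J_\beta*P)(\eta)\right],\qquad \gamma_\uparrow=e^{-\beta\eta}\gamma_\downarrow .\tag{13}$$

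The second relation follows from $P(-\omega)=e^{-\beta\omega}P(\omega)$ and the same property of $J_\beta$. The four interfering processes of Ref. [1] are thus replaced by two positive channels. The total-derivative step is related to the equivalence of coupling schemes in multiphonon theory [16].

For $\zeta=0$, expanding $e^{-Q}=\kappa^2e^{\phi}$ gives

$$P=\kappa^2\sum_{n\ge0}\frac1{n!}\left(\frac{4m^2J_\beta}{\omega^2}\right)^{*n}.\tag{14}$$

All terms are non-negative. Keeping only the lowest in each channel, we find

$$\gamma_\downarrow\ge2\pi\kappa^2J_\beta(\eta)\,\mu^2 .\tag{15}$$

This lower bound is what allows the error to be controlled at long times. Appendix F gives its Ohmic counterpart.

For the free-space density at zero temperature, the convolutions in Eq. (14) are gamma densities. With $s_0=4m^2S$,

$$\gamma_\downarrow=2\pi J(\eta)e^{-s_0}\sum_{n\ge0}(s_0\eta^2)^n\left[\frac{\mu_\parallel^2}{(n+1)!\,(2n+1)!}+\frac{6\mu_\perp^2}{n!\,(2n+3)!}\right].\tag{16}$$

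The $n$th term describes the emission of $n+1$ photons. No truncation of the mode continuum is needed.

### B. Exact suppression of relaxation

The rate vanishes only when $\mu=0$, that is, when

$$\mathbf d_\mu=\frac{2V}{\epsilon}\,\mathbf d_\Delta .\tag{17}$$

At this point $[\tau_z,H]=0$, so relaxation is absent to all orders and at every temperature. Cancellations between permanent and transition dipoles also produce dark states in dimers [17].

Reference [1] reports a suppression by a factor of about 4000 near $|\mathbf d_\Delta|=0.1$, for $|\mathbf d_\mu|=0.01$ and $V/\epsilon=0.05$. These values satisfy Eq. (17), so the true minimum is zero.

The secular PFME has a strictly positive rate at this point (Appendix F), and takes $|e\rangle$ and $|g\rangle$ to the same steady state. In the exact dynamics, the excited population changes by at most $\|\sigma_z-\tau_z\|=2\sin(\theta/2)$. For one of these two initial states, the long-time error of the PFME is therefore at least $\frac12-2\sin(\theta/2)$. This does not vanish as $V,\mathbf d_\mu\to0$ along Eq. (17), whereas Eq. (10) is exact there.

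## IV. Comparison to exact dynamics

Let $\rho_E[\mathbf x]$ be the thermal state displaced so that its freely evolving mean field is $\mathbf x(t)$. We allow two families of initial states.

- **Product states** are $\rho_S\otimes\rho_E[\mathbf x]$, with $\mathbf x$ continuous and $|\mathbf x(t)|\le x_0(1+t)^{-(q+1)}$. They include the undisplaced thermal field and the initial state of Ref. [1].
- **Relaxed states** are $\sum_{a=\pm}p_a|a\rangle\langle a|\otimes\rho_E[2a\mathbf m\operatorname{Im}c_1]$, in which the field has equilibrated to each level. For $\zeta=0$ we also include every polaron-frame product $U^\dagger(\rho(0)\otimes\rho_E)U$.

**Theorem.** *Fix $J$, $\beta$ and $x_0$, and assume Eq. (3). Let $\eta$ range over a compact subset of $(0,\infty)$. Let $m$ range over a compact subset of $[0,\infty)$ if $\zeta=0$, or of $(0,\infty)$ if $\zeta>0$. There is a constant $C$ such that the following hold for all dipole orientations and all $\mu\le1$.*

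*(a) If $\zeta=0$, every relaxed initial state satisfies*

$$\sup_{t\ge0}\big\|\rho(t)-e^{tL}\rho(0)\big\|_1\le C\mu^2 .\tag{18}$$

*For product states the bound is $C\mu$.*

*(b) For either type of field, let $p^{\rm ME}$ solve $\dot p=-\gamma p+\gamma_\uparrow$ with $p^{\rm ME}(0)=p_+(0)$. Then*

$$\sup_{t\ge0}\big|p_+(t)-p^{\rm ME}(t)\big|\le\begin{cases}C\mu^2&\text{for relaxed states},\\ C\mu\left(\mu+|\langle+|\rho_S|-\rangle|\right)&\text{for product states}.\end{cases}\tag{19}$$

*(c) For the relaxed state with $p_+(0)=1$, every two-level rate equation with constant non-negative rates and the same initial value has a maximum error of at least $\mu^2/C$.*

*For $\zeta=0$, the constant in (a) and (b) is at most $e^{C_1(1+m^2)}$, with $C_1$ independent of $m$.*

The proof has three steps. Unitarity first bounds every normal-ordered moment of the field, uniformly in time (Appendix A). We then add corrections of orders $\mu$, $\mu^2$ and $\mu^3$ to the population and the coherence (Appendices B–D). The corrected observables obey Eq. (10) up to a source of size $O(\mu^4)$. Finally, the source acts for a time $1/\gamma=O(\mu^{-2})$, which gives the stated error.

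The choice of basis matters in the second step. For $\zeta=0$, every interaction term in this frame contains either the instantaneous field or a contraction with $c$. This makes the third correction finite for the algebraic tail $c(s)\sim s^{-4}$ of the free-space density.

Setting $\mathbf d_\mu=0$ and $\zeta>0$ gives the biased Ohmic spin-boson model, with tunnelling $V$ and arbitrary coupling $\mathbf d_\Delta\neq0$. Then $\mu_\perp=0$ and $\mu_\parallel/m=2|V|/\epsilon$. Since $e^{-Q}$ decays exponentially, $P$ is smooth in $\omega$ and $m$, and Eq. (13) becomes

$$\gamma_{\downarrow,\uparrow}=2\pi|V|^2P(\pm\epsilon)\big|_{m=|\mathbf d_\Delta|}\left[1+O(|V|^2)\right].\tag{20}$$

These are the standard golden-rule rates [18].

Now start from $|e\rangle\langle e|\otimes\rho_E[\mathbf x]$, for which $\langle+|\rho_S|-\rangle=O(|V|)$. Appendix E gives $\langle\tau_\pm\rangle_t=O(|V|)$, so $\langle\sigma_z\rangle_t=\langle\tau_z\rangle_t+O(|V|^2)$. By Eq. (19), golden-rule kinetics reproduces $\langle\sigma_z\rangle_t$ with error $O(|V|^2)$ at all times. We know of no earlier proof of this at arbitrary Ohmic coupling.

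## V. Lab-frame coherence and initial conditions

The lab-frame coherence is not simply $\kappa$ times the polaron-frame one. Corrections have been derived by projection operator methods [2,12], and here they come with an error bound. Define the integrable function

$$F(s)=2[\zeta-c_1(s)]\,e^{-Q(s)} .$$

Appendix E shows that for relaxed states, uniformly in $t\geq0$,

$$\langle\tau_+\rangle_t=\kappa\rho_{-+}(t)+\boldsymbol\mu^*\!\cdot\mathbf m\int_0^tds\,e^{i\eta s}\left[F(s)p_+(t-s)-F(s)^*p_-(t-s)\right]+O(\mu^2).\tag{21}$$

The first term is absent for $\zeta>0$. By the theorem, the solution of Eq. (10) may be inserted on the right. The entire lab-frame state is therefore known to $O(\mu^2)$ at all times. The integral builds up on the correlation time of the field, and produces an initial slip of the kind seen numerically in Ref. [1].

For $\mu\ne0$, both families of initial states have the same long-time behaviour. The populations come within $O(\mu^2)$ of $p_\pm^{\rm th}=1/(1+e^{\pm\beta\eta})$, and the coherence comes within $O(\mu^2)$ of

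$$\langle\tau_+\rangle_\infty=-\frac{\boldsymbol\mu^*\!\cdot\mathbf m}{2m^2}\;\mathrm{p.v.}\!\int d\omega\,\omega P(\omega)\left[\frac{p_+^{\rm th}}{\eta-\omega}+\frac{p_-^{\rm th}}{\eta+\omega}\right].\tag{22}$$

Without a drive, this is proportional to $\mathbf d_\mu^*\cdot\mathbf d_\Delta$. It extends the weak-coupling steady-state coherence of Ref. [19] to all orders in the permanent dipole, a problem raised in the outlook of Ref. [1].

## VI. Conclusion

Dressing the eigenstates of the driven emitter gives a completely positive master equation with a single small parameter and closed-form rates. Its error is of second order in that parameter at all times, and no constant-rate equation achieves a higher order. The same argument controls Ohmic populations, the lab-frame coherence and the steady state.

The result has limits. The constant $C$ grows with the permanent dipole, and we have not optimised or evaluated it. The splitting $\eta$ must stay away from zero. Equation (3) excludes Ohmic fields at zero temperature or with the cut-off $e^{-\nu}$. Emitters with more than two levels and the spectrum of the emitted light are not treated.

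## Appendix A: Bounds on field moments

We use the Araki–Woods representation [20], in which $\rho_E$ is a Fock vacuum and

$$\Pi_j(t)=\xi_j(t)+\xi_j^\dagger(t),\qquad[\xi_i(t),\xi_j^\dagger(s)]=\delta_{ij}c(t-s).$$

Let $W(t,s)$ be the unitary propagator of $H_S+\mathbf d\cdot\boldsymbol\Pi(t)$. On coherent vectors, the $n$th term of its Dyson series is bounded by $(\mathrm{const}\cdot|t-s|)^n/\sqrt{n!}$. Convergence persists after insertion of any fixed number of field operators, which justifies the operator manipulations below. We write $w(u)=1/(1+u)$.

Each allowed initial state is a mixture of unit vectors $\psi=\sum_a\chi_a|a\rangle|\alpha_a\rangle$, where $\boldsymbol\xi(t)|\alpha_a\rangle=\boldsymbol\alpha_a(t)|\alpha_a\rangle$. To represent $\rho_E[\mathbf x]$, add $\mathbf x/2$ to $\boldsymbol\xi$ and $\boldsymbol\xi^\dagger$ and use the vacuum, so that $\boldsymbol\alpha_a=\mathbf x/2$. For polaron-frame products, Eq. (7) gives $\boldsymbol\alpha_a=-ia\mathbf m c_1$. In all cases $|\boldsymbol\alpha_a(t)|\le R_0w(t)^{q+1}$ for some $R_0$.

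The pull-through identity [21] reads

$$[\xi_j(t'),W(t_2,t_1)]=-i\int_{t_1}^{t_2}ds\,c(t'-s)\,W(t_2,s)\,d_j\,W(s,t_1).$$

Use it to move each annihilator in $\xi_{j_1}(t+u_1)\cdots\xi_{j_n}(t+u_n)W(t,0)\psi$ to the right, where $u_i\ge0$. Each annihilator either reaches $\psi$ or inserts a bounded matrix $d_j$ at some time in $[0,t]$. All remaining factors are unitary, and

$$\int_0^t|c(t+u-s)|\,ds\le\frac{c_0}{q+1}\,w(u)^{q+1}.$$

With $\psi_t=W(t,0)\psi$ and $R_1=R_0+c_0\max_j\|d_j\|/(q+1)$, we obtain

$$\|\xi_{j_1}(t+u_1)\cdots\xi_{j_n}(t+u_n)\psi_t\|\le\prod_{i=1}^nR_1w(u_i)^{q+1}.$$

Expanding a normal-ordered product into its $2^n$ terms and applying the Cauchy–Schwarz inequality gives, for any emitter operator $X$,

$$\big|\langle\psi_t|X:\!\Pi_{j_1}(t+u_1)\cdots\Pi_{j_n}(t+u_n)\!:|\psi_t\rangle\big|\le\|X\|\prod_{i=1}^n2R_1w(u_i)^{q+1}.\tag{A1}$$

This holds at every time and every coupling strength.

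## Appendix B: Exact equation of motion

### 1. Symbols

A *symbol* is a matrix-valued power series in a function $\mathbf z(u)$, $u\ge0$,

$$A(\mathbf z)=\sum_{n\ge0}\sum_{j_1,\dots,j_n}\int M_n^{j_1\dots j_n}(du_1,\dots,du_n)\,z_{j_1}(u_1)\cdots z_{j_n}(u_n),$$

whose coefficients are measures. Its expectation $\langle A\rangle_t$ is obtained by substituting $\boldsymbol\Pi(t+u)$ for $\mathbf z(u)$, normal ordering, and averaging in the exact state at time $t$. Define

$$\|A\|_{k,R}=\sum_nR^n\int|M_n|(du)\prod_iw(u_i)^k,$$

where $|M_n|$ is the total variation summed over all indices and matrix entries. We use only $k=q$ and $k=q+1$, and symbols whose norm is finite for every $R$. Note that $\|A\|_{q+1,R}\le\|A\|_{q,R}$. Equation (A1) gives

$$|\langle A\rangle_t|\le\|A\|_{q+1,2R_1}.\tag{B1}$$

Let $D_j[f]A$ be the derivative of $A$ when $z_j$ is varied in the direction $f$, and write $\mathbf D=(D_1,D_2,D_3)$. The norms are submultiplicative. If $|f|,|f_j|\le f_0w^k$, the binomial theorem and $nR^{n-1}\le(R+1)^n$ give

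$$\|A(\cdot+\mathbf f)\|_{k,R}\le\|A\|_{k,R+f_0},\qquad\|D_j[f]A\|_{k,R}\le f_0\|A\|_{k,R+1}.\tag{B2}$$

We abbreviate $\int_0^\infty\mathbf z(u)\,du$ to $\int\mathbf z$. Because $k>1$, exponentials of $\mathbf m\cdot\int\mathbf z$ have finite norms.

From now on, $\|X\|_k\lesssim\|B\|_l$ means that for each $R$ there are $C'$ and $R'$ with $\|X\|_{k,R}\le C'\|B\|_{l,R'}$. These constants are independent of time and $\boldsymbol\mu$, and uniform over the parameter ranges of the theorem.

### 2. Polaron variables

At fixed absolute times of the field operators, the Schrödinger equation and Wick's theorem give the generator

$$\mathcal WA=i[H_S+\mathbf d\cdot\mathbf z(0),A]+i\big(\mathbf d\cdot\mathbf D[c^*]A-\mathbf D[c]A\cdot\mathbf d\big).\tag{B3}$$

We split $\mathcal W=\mathcal W_0+\mathcal L_1$, where $\mathcal L_1$ contains all terms with $\boldsymbol\mu$. For each matrix entry $a,b=\pm$, introduce

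$$\mathbf z_{ab}=i\mathbf m(ac_1^*-bc_1),\qquad\mathbf y=\mathbf z-\mathbf z_{ab},\qquad A_{ab}(\mathbf z)=e^{i(a-b)\mathbf m\cdot\int\mathbf y}\,\tilde A_{ab}(\mathbf y).\tag{B4}$$

By Eq. (B2), this change of variables and its inverse are bounded for $k=q$ and $k=q+1$. It does not require $U$ to exist.

Define the shift $S_s\tilde A(\mathbf y)=\tilde A(\mathbf y(\cdot+s))$ and the free evolution

$$(e^{s\mathcal L_0}\tilde A)_{ab}=e^{\Lambda_{ab}s}S_s\tilde A_{ab},\qquad\Lambda_{ab}=\tfrac i2(a-b)\eta-(a-b)^2m^2\zeta .\tag{B5}$$

Note that $\Lambda_{ab}=i(a-b)[\eta/2+\mathbf m\cdot\mathbf z_{ab}(0)]$. In the original variables, Eq. (B5) reads

$$(e^{s\mathcal L_0}A)_{ab}=\exp\Big[\Lambda_{ab}s+i(a-b)\mathbf m\cdot\!\int_0^s\mathbf y\Big]\,A_{ab}\big(\mathbf z_{ab}+\mathbf y(\cdot+s)\big).$$

Set $s=t_f-t$ and differentiate with respect to $t$ at fixed absolute field times. Since $\mathbf z_{ab}'=-i\mathbf m(ac^*-bc)$, this derivative cancels $\mathcal W_0$. Equation (A1) permits termwise differentiation, so

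$$\frac d{dt}\langle e^{(t_f-t)\mathcal L_0}A\rangle_t=\langle\mathcal L_1e^{(t_f-t)\mathcal L_0}A\rangle_t .$$

Integrating gives the exact identity

$$\langle A\rangle_{t_0+t}=\langle e^{t\mathcal L_0}A\rangle_{t_0}+\int_0^tds\,\langle\mathcal L_1e^{s\mathcal L_0}A\rangle_{t_0+t-s}.\tag{B6}$$

All expectations here are continuous in their time arguments, by dominated convergence.

We now drop the tildes, so that symbols and norms refer to $\mathbf y$. Put $\boldsymbol\mu_+=\boldsymbol\mu$, $\boldsymbol\mu_-=\boldsymbol\mu^*$ and $h=\exp(4m^2\int_0^\infty c_1)$. For $\zeta=0$, $h=\kappa^2$. Substituting Eq. (B4) into Eq. (B3) gives

$$\begin{aligned}(\mathcal L_1A)_{ab}={}&i(h^*)^{\delta_{ab}}e^{-2ia\mathbf m\cdot\int\mathbf y}\,\boldsymbol\mu_a\cdot\big(\mathbf y(0)-2ib\zeta\mathbf m+\mathbf D[c^*]\big)A_{-a,b}(\mathbf y+2ia\mathbf mc_1^*)\\&-ih^{\delta_{ab}}e^{2ib\mathbf m\cdot\int\mathbf y}\,\boldsymbol\mu_{-b}\cdot\big(\mathbf y(0)+2ia\zeta\mathbf m+\mathbf D[c]\big)A_{a,-b}(\mathbf y-2ib\mathbf mc_1).\end{aligned}\tag{B7}$$

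The translations are $\mathbf z_{ab}-\mathbf z_{-a,b}$ and $\mathbf z_{ab}-\mathbf z_{a,-b}$. The constant terms arise by adding $\mathbf z_{ab}(0)=\mathbf m[i(a-b)\zeta-(a+b)\lambda]$ to the derivatives of the exponential in Eq. (B4). Those derivatives equal $(a+b)(\lambda\mp i\zeta)\mathbf m$ in the two lines, so $\lambda$ cancels.

Two properties follow. The map $\mathcal L_1$ exchanges diagonal and off-diagonal symbols, and $\|\mathcal L_1A\|_k\lesssim\mu\|A\|_k$.

### 3. Observables and initial states

Let $\mathcal P$ retain the constant terms $A_{ab}(0)$ in the entries with $\operatorname{Re}\Lambda_{ab}=0$. These are all four entries for $\zeta=0$, and the diagonal entries for $\zeta>0$. Set $\mathcal Q=1-\mathcal P$. Both projections commute with $e^{s\mathcal L_0}$.

The constant symbol $|+\rangle\langle+|$ has expectation $p_+(t)$. For $\zeta=0$, we have $U^\dagger\tau_+U=\kappa\,\tau_+:\!e^{2i\mathbf m\cdot\int\boldsymbol\Pi}\!:$ and $2i\mathbf m\cdot\int\mathbf z_{+-}=\phi(0)$. The constant symbol $|+\rangle\langle-|$ therefore has expectation $\kappa\rho_{-+}(t)$.

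In a relaxed state, normal ordering evaluates each contributing entry at $\boldsymbol\alpha_a^*+\boldsymbol\alpha_b=\mathbf z_{ab}$, that is, at $\mathbf y=0$. Hence

$$\langle\mathcal QA\rangle_0=0\quad\text{for relaxed states}.\tag{B8}$$

## Appendix C: Decay estimates

For any symbol $B$ with finite $q$-norms, we prove

$$\int_0^\infty ds\,\|e^{s\mathcal L_0}\mathcal QB\|_{q+1}\lesssim\|B\|_q,\tag{C1}$$

$$\mathcal P\mathcal L_1\mathcal PB=0,\qquad\int_0^\infty ds\,\|e^{s\mathcal L_0}\mathcal L_1\mathcal PB\|_q\lesssim\mu\|B\|_q,\tag{C2}$$

$$\int_0^\infty\!ds\int_0^\infty\!ds'\,\|e^{s'\mathcal L_0}\mathcal Q\mathcal L_1e^{s\mathcal L_0}\mathcal QB\|_{q+1}\lesssim\mu\|B\|_q .\tag{C3}$$

Shifts do not increase any norm. We also need two elementary bounds:

$$\|S_s[y_j(0)B]\|_{k,R}\le Rw(s)^k\|B\|_{k,R},\qquad\|D_j[c]S_sB\|_{q,R}\le c_0w(s)^2\|B\|_{q,R+1}.\tag{C4}$$

The second follows from $D_j[c]S_s=S_sD_j[c(\cdot+s)]$, Eq. (B2), and $|c(u+s)|\le c_0w(u)^qw(s)^2$. It also holds with $c^*$ in place of $c$.

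*Proof of (C1).* For $n\ge1$,

$$\int_0^\infty ds\prod_{i=1}^nw(u_i+s)^{q+1}\le\frac1q\prod_{i=1}^nw(u_i)^q,$$

as one sees by keeping the $s$ dependence in a single factor. This handles every non-constant term. Any constant term in $\mathcal QB$ is exponentially damped by Eq. (B5).

*Proof of (C2).* For $\zeta=0$, the derivatives in Eq. (B7) annihilate $\mathcal PB$. Every remaining term contains $\mathbf y(0)$, so there is no constant term, and the first bound in Eq. (C4) is integrable because $q>1$. For $\zeta>0$, $\mathcal L_1\mathcal PB$ is off-diagonal. It is annihilated by $\mathcal P$ and exponentially damped.

*Proof of (C3) for $\zeta=0$.* Write $\mathcal L_1=\mathcal M+\mathcal D$, where $\mathcal M$ collects the terms with $\mathbf y(0)$ and $\mathcal D$ those with a derivative. Put $X_s=e^{s\mathcal L_0}\mathcal QB$. By Eq. (C4),

$$\|e^{s'\mathcal L_0}\mathcal MX_s\|_{q+1}\lesssim\mu\,w(s')^{q+1}\|X_s\|_{q+1},\qquad\|\mathcal DX_s\|_q\lesssim\mu\,w(s)^2\|B\|_q .$$

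The first expression is integrable in $s'$, and in $s$ by Eq. (C1). For the second, apply Eq. (C1) to $\mathcal DX_s$ to perform the $s'$ integral, and then integrate $w(s)^2$.

*Proof of (C3) for $\zeta>0$.* For off-diagonal $B$, damping controls the $s$ integral in the $q$-norm, and Eq. (C1) controls the $s'$ integral. For diagonal $B$, Eq. (C1) controls the $s$ integral. The result of applying $\mathcal L_1$ is then off-diagonal, so damping controls the $s'$ integral.

## Appendix D: Proof of the theorem

### 1. Corrected observables

Take $A_0$ to be the constant symbol $|+\rangle\langle+|$, with $\Lambda_0=0$. For $\zeta=0$ we also consider the constant symbol $|+\rangle\langle-|$, with $\Lambda_0=i\eta$. Let $\mathcal P_0$ retain the constant terms in the entries with $\Lambda_{ab}=\Lambda_0$, and define

$$\mathcal GB=\int_0^\infty ds\,e^{-\Lambda_0s}e^{s\mathcal L_0}\mathcal QB+\sum_{\Lambda_{ab}\ne\Lambda_0}\frac{(\mathcal PB)_{ab}}{\Lambda_0-\Lambda_{ab}}\,|a\rangle\langle b| .$$

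The integral is taken on the coefficient measures. Each denominator that occurs has modulus at least $\eta$.

Whenever the norm of the integrand is integrable,

$$e^{t\mathcal L_0}\mathcal GB=e^{\Lambda_0t}\Big[\mathcal GB-\int_0^tds\,e^{-\Lambda_0s}e^{s\mathcal L_0}(1-\mathcal P_0)B\Big].$$

Inserting this into Eq. (B6) and differentiating at zero elapsed time gives

$$\frac d{dt}\langle\mathcal GB\rangle_t=\big\langle\Lambda_0\mathcal GB-(1-\mathcal P_0)B+\mathcal L_1\mathcal GB\big\rangle_t .\tag{D1}$$

Set $A_1=\mathcal G\mathcal L_1A_0$. By Eq. (C2), $\mathcal PA_1=0$ and $\|A_1\|_q\lesssim\mu$. We show in the next subsection that

$$\mathcal P_0\mathcal L_1A_1=\Lambda_2A_0+f\,\mathbb 1,\tag{D2}$$

where $(\Lambda_2,f)=(-\gamma,\gamma_\uparrow)$ for the population and $(\Lambda_2,f)=(i\bar\eta-i\eta-\gamma/2,\,0)$ for the coherence. In particular $|\Lambda_2|\lesssim\mu^2$. Next set

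$$A_2=\mathcal G\mathcal L_1A_1,\qquad A_3=\mathcal G(\mathcal L_1A_2-\Lambda_2A_1).$$

Equation (C1) gives $\|A_2\|_{q+1}\lesssim\mu^2$. To bound $A_3$, use Eq. (C3) on the integral part of $A_2$, Eq. (C2) on its constant part, and Eq. (C1) on $\Lambda_2A_1$. This gives $\|A_3\|_{q+1}\lesssim\mu^3$.

Because $\mathcal L_1$ exchanges diagonal and off-diagonal symbols, $\mathcal P_0$ annihilates $\mathcal L_1A_0$, $A_1$ and $\mathcal L_1A_2$. Add Eq. (D1) for $A_1$, $A_2$ and $A_3$ to $\frac d{dt}\langle A_0\rangle_t=\langle\Lambda_0A_0+\mathcal L_1A_0\rangle_t$. For $A=A_0+A_1+A_2+A_3$, the sum telescopes to

$$\frac d{dt}\langle A\rangle_t=(\Lambda_0+\Lambda_2)\langle A\rangle_t+f+\big\langle\mathcal L_1A_3-\Lambda_2(A_2+A_3)\big\rangle_t .\tag{D3}$$

By Eq. (B1), the last term is $O(\mu^4)$ uniformly in time. Without that term, Eq. (D3) is the corresponding component of Eq. (10).

### 2. Second-order coefficients

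For the population, Eqs. (B5) and (B7) show that the $+-$ entry of $e^{s\mathcal L_0}\mathcal L_1A_0$ is $-iB_s$, where

$$B_s(\mathbf y)=e^{(i\eta-4m^2\zeta)s}\,e^{-2i\mathbf m\cdot\int_s^\infty\mathbf y}\;\boldsymbol\mu\cdot[\mathbf y(s)+2i\zeta\mathbf m].$$

The $-+$ entry has complex conjugate coefficients. Direct differentiation gives

$$h\,\boldsymbol\mu^*\!\cdot(2i\zeta\mathbf m+\mathbf D[c])B_s\Big|_{\mathbf y=-2i\mathbf mc_1}=e^{i\eta s}K(s).$$

The exponentials combine into $e^{-Q(s)}$. The derivative of the linear factor gives $\mu^2c(s)$, and the remaining terms give $(2i)^2|\boldsymbol\mu\cdot\mathbf m|^2[\zeta-c_1(s)]^2$. Replacing $h,c,c_1$ by their conjugates replaces $K$ by $K^*$.

The constant term of $\mathcal L_1e^{s\mathcal L_0}\mathcal L_1A_0$ is therefore

$$-2\operatorname{Re}[e^{i\eta s}K(s)]\,|+\rangle\langle+|\;+\;2\operatorname{Re}[e^{-i\eta s}K(s)]\,|-\rangle\langle-| .\tag{D4}$$

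Its integral over $s$ is $-\gamma A_0+\gamma_\uparrow\mathbb 1$.

For the coherence, the $\pm\pm$ entries of $e^{s\mathcal L_0}\mathcal L_1A_0$ are

$$\mp i\kappa^2e^{2i\mathbf m\cdot\int_s^\infty\mathbf y}\,\boldsymbol\mu^*\!\cdot\mathbf y(s).$$

A second application of Eq. (B7) gives the constant term $-K(s)-K(s)^*$ in the $+-$ entry. Integrating against $e^{-i\eta s}$ yields $\Lambda_2=-\Gamma(-\eta)-\Gamma(\eta)^*$. This proves Eq. (D2) with the coefficients in Eq. (11).

### 3. The error bound

For $\mu=0$ the master equation is exact, so assume $\mu>0$. Let $r(t)=\langle e^{t\mathcal L_0}A_1\rangle_0$. Equations (B6) and (C1) give $\langle A_1\rangle_t=r(t)+O(\mu^2)$, and hence

$$\langle A\rangle_t=\langle A_0\rangle_t+r(t)+O(\mu^2).$$

Let $a(t)$ solve $\dot a=(\Lambda_0+\Lambda_2)a+f$ with $a(0)=\langle A_0\rangle_0$. Since $\operatorname{Re}(\Lambda_0+\Lambda_2)\le-\gamma/2$, integration of Eq. (D3) gives

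$$|\langle A_0\rangle_t-a(t)|\le|r(t)|+e^{-\gamma t/2}|r(0)|+C'\left(\mu^2+\frac{\mu^4}\gamma\right).\tag{D5}$$

By Eq. (15) and Appendix F, $\mu^4/\gamma=O(\mu^2)$.

For relaxed states, $r=0$ by Eq. (B8). For product states, $r=O(\mu)$. In the population case $A_1$ is off-diagonal, so $|r|\lesssim\mu|\langle+|\rho_S|-\rangle|$. This proves (a) and (b).

For $\zeta=0$, only finitely many estimates were used, each with radii $R=O(1+m)$. The exponentials in Eqs. (B4) and (B7) cost factors $e^{O(mR)}$, and $\kappa^{-1}=e^{O(m^2)}$. All other factors are polynomial in $m$. This gives $C\le e^{C_1(1+m^2)}$.

### 4. Optimality

Start from the relaxed state with $p_+(0)=1$ and put $\ell(t)=1-p_+(t)$. Iterating Eq. (B6) and using Eq. (D4),

$$\ell(t)=2\operatorname{Re}\int_0^tds\,(t-s)e^{i\eta s}K(s)+O(\mu^3t^3).$$

Now $K(0)=\mu^2c(0)+4|\boldsymbol\mu\cdot\mathbf m|^2\lambda^2\ge\mu^2c(0)$, and $K/\mu^2$ is continuous uniformly over orientations. There is therefore a small $t_*$, independent of $\mu$, for which

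$$\ell(2t_*)-2\ell(t_*)\ge c(0)\mu^2t_*^2 .$$

Any rate equation with constant non-negative rates predicts a concave $\ell$ with $\ell(0)=0$, for which the left side is non-positive. Its error at $t_*$ or $2t_*$ is thus at least $c(0)\mu^2t_*^2/3$. This proves (c).

## Appendix E: Lab-frame coherence

By Eq. (B4), the lab-frame operator $\tau_+$ has the symbol $B=e^{-2i\mathbf m\cdot\int\mathbf y}|+\rangle\langle-|$. We have $\langle\mathcal PB\rangle_t=\kappa\rho_{-+}(t)$ for $\zeta=0$, and $\mathcal PB=0$ for $\zeta>0$. Equation (B6) gives

$$\langle\mathcal QB\rangle_t=\langle e^{t\mathcal L_0}\mathcal QB\rangle_0+\int_0^tds\,\langle\mathcal L_1e^{s\mathcal L_0}\mathcal QB\rangle_{t-s}.\tag{E1}$$

The integral is $O(\mu)$ by Eq. (C1). For a product state, the first term is $O(|\langle+|\rho_S|-\rangle|)$. This is the estimate used in Sec. IV.

Evaluating Eq. (B7) at $\mathbf y=0$ gives

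$$\mathcal P\mathcal L_1e^{s\mathcal L_0}\mathcal QB=\boldsymbol\mu^*\!\cdot\mathbf m\;e^{i\eta s}\big[F(s)|+\rangle\langle+|-F(s)^*|-\rangle\langle-|\big].$$

Apply Eq. (B6) once more to the remaining $\mathcal Q$ part of the integrand in Eq. (E1). The resulting double integral is $O(\mu^2)$ by Eq. (C3). For relaxed states all initial terms vanish by Eq. (B8), which proves Eq. (21).

For product states, the initial terms tend to zero as $t\to\infty$. This follows from dominated convergence in the norms, with Eq. (C1) supplying the integrable bound. For the same reason $r(t)\to0$ in Eq. (D5). The long-time behaviour is therefore the same for both families.

Finally, insert $p_\pm^{\rm th}$ into Eq. (21) and use

$$F(s)=\frac{i}{2m^2}\int d\omega\,\omega P(\omega)e^{-i\omega s}.$$

The delta-function parts of the half-line integrals are proportional to $p_+^{\rm th}P(\eta)-p_-^{\rm th}P(-\eta)$, which vanishes. The principal-value parts give Eq. (22).

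## Appendix F: Positivity of rates

### 1. Ohmic fields

For $\zeta>0$ and $m>0$, $e^{-Q}$ decays exponentially. Hence $P$ and $J_\beta*P$ are jointly continuous in $\omega$ and $m$. In this case $J_\beta>0$ on the whole real line, so $J_\beta*P>0$.

To see that $P>0$, split $J$ into $J\nu^2/(1+\nu^2)$ and $J/(1+\nu^2)$. Then $Q=Q_1+Q_2$, and $P=P_1*P_2$ is a convolution of probability distributions. The first has an expansion of the form (14), so it dominates a positive multiple of $J_\beta(\omega)/(1+\omega^2)$. Thus $P>0$ everywhere.

By compactness, Eq. (13) gives $\gamma\ge\mathrm{const}\cdot\mu^2$ on the parameter ranges of the theorem.

### 2. The earlier equation at the suppression point

Take the free-space density, with $\mathbf d_\mu=v\,\mathbf d_\Delta\neq0$ and $V=\epsilon v/2>0$. Reference [1] dresses the bare states, using $Y=e^{-2i\mathbf d_\Delta\cdot\boldsymbol\Phi}$. Since $\dot{\boldsymbol\Phi}=-\boldsymbol\Pi$, its coupling operator is

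$$VY+v\,Y^{1/2}(\mathbf d_\Delta\cdot\boldsymbol\Pi)\,Y^{1/2}=VY-\frac{iv}2\dot Y .$$

Let $\eta'$ and $\varphi\in(0,\pi/2)$ be the splitting and mixing angle defined there. At frequency $\eta'$, the operator entering the secular decay rate reduces to $x_1Y-x_2Y^\dagger$, with

$$x_1=\cos^2(\varphi/2)\,(V-v\eta'/2),\qquad x_2=\sin^2(\varphi/2)\,(V+v\eta'/2).$$

Evaluate $\phi$, $\kappa$ and $P$ at $m=|\mathbf d_\Delta|$. Then $\langle Y(s)Y^\dagger\rangle=\kappa^2e^{\phi(s)}$ and $\langle Y(s)Y\rangle=\kappa^2e^{-\phi(s)}$, so the rate is

$$2\pi\left[(x_1-x_2)^2P_{\rm even}(\eta')+(x_1+x_2)^2P_{\rm odd}(\eta')\right].$$

Here $P_{\rm even}$ and $P_{\rm odd}$ collect the even and odd orders of Eq. (14). Both are positive at $\eta'$, and $x_2>0$. The rate is therefore strictly positive, although the exact dynamics conserves $\tau_z$.
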